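\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainlemma}[theorem]{Main Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\NN{\mathbb{N}}\def\ZZ{\mathbb{Z}}\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}\def\CC{\mathbb{C}}\def\Ralg{\mathbb{A}}
\def\calO{\mathcal{O}}

\begin{document}

\begin{center}
{\Large\bf A Mordell--Lang theorem for products of polynomial orbits}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove a uniform and effective Mordell--Lang theorem for any number of
orbits of nonlinear integer polynomials with multiplicatively dependent
degrees. We also prove that the real field expanded by finitely many infinite
orbits of nonlinear integer polynomials is decidable if and only if the
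degrees are pairwise multiplicatively dependent.
\end{abstract}

{\footnotesize
\noindent{\it AMS Classification (2020):} Primary 37P05; Secondary 03B25,
03C64, 11D61.

\noindent{\it Key words and phrases:} arithmetic dynamics, Mordell--Lang
problem, B\"ottcher coordinate, heights, real closed fields, decidability.
\par}

\section{Introduction}

In \cite{GTZ08} and \cite{GTZ12} Ghioca, Tucker and Zieve determined when the
orbits of two nonlinear complex polynomials meet infinitely often. They placed
this result in a Mordell--Lang problem for several commuting maps
\cite[Question 1.6]{GTZ12}. For polynomials acting on separate coordinates it
asks whether the return set
\[
Z(V)=\{(n_1,\dots,n_k)\in\NN^k:\ (f_1^{n_1}(x_1),\dots,f_k^{n_k}(x_k))\in V\}
\]
of a subvariety $V\subset\CC^k$ is a finite union of cosets of subsemigroups.
They answered the question when $V$ is a line. The case $n_1=\dots=n_k$ belongs
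to the usual dynamical Mordell--Lang conjecture, for which we refer to
\cite{BGKT}, \cite{Sc11} and \cite{Xie17}. Powers of a single non-archimedean
orbit were studied by Scanlon \cite{Sc08}. Here we treat subvarieties of every
dimension and independent exponents, for integer polynomials whose degrees
have a common power.

Write $\calO_f(x)=\{f^n(x):n\in\NN\}$. A {\it standard coset} is a set
\[
v_0+\NN v_1+\dots+\NN v_r\subset\NN^k\qquad(r\ge0)
\]
in which $v_1,\dots,v_r\in\NN^k$ have pairwise disjoint supports. Our first
result is

\begin{theorem}\label{ML}
Let $f_1,\dots,f_k\in\RR[z]$ have pairwise multiplicatively dependent degrees,
all at least two. Let $x_1,\dots,x_k\in\RR$ be such that each
$\calO_{f_i}(x_i)$ is finite or unbounded. For every $\delta$ there is a
constant $C$ such that, for every $V\subset\CC^k$ defined by equations of
degree at most $\delta$, the set $Z(V)$ is a union of at most $C$ standard
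cosets. If the $f_i$, the $x_i$ and $V$ are defined over $\overline{\QQ}$,
then a presentation of $Z(V)$ as a finite union of standard cosets can be
computed.
\end{theorem}

The condition on the orbits always holds when $f_i\in\ZZ[z]$ and $x_i\in\ZZ$.
Thus the question has a positive answer for any number of integer orbits of,
for instance, quadratic integer polynomials.

The effective part comes from a theorem that allows inequalities and
quantifiers as well as equations. Van den Dries \cite{vdD} proved that the real
field with a predicate for the powers of $2$ is decidable, while Hieronymi
\cite{Hi} proved that adding the powers of $3$ makes $\ZZ$ definable. Miller
and Tyne \cite{MT} described the sets definable from one unbounded orbit. For
several orbits we obtain a complete criterion.

\begin{theorem}\label{dichotomy}
Let $f_1,\dots,f_k$ be polynomials of degree at least two with real algebraic
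coefficients, and let $x_1,\dots,x_k$ be real algebraic numbers with unbounded
orbits. The first-order theory of
\[
\big(\RR,+,\cdot,\calO_{f_1}(x_1),\dots,\calO_{f_k}(x_k)\big)
\]
is decidable if and only if the degrees of the $f_i$ are pairwise
multiplicatively dependent.
\end{theorem}

For example the real field with the Fermat numbers, Sylvester's sequence and
the numbers $3^{2^n}$ is decidable. With the numbers $2^{2^n}$ and $2^{3^n}$ it
is not.

The proofs combine an analytic and an arithmetic property of the orbits. In
B\"ottcher coordinates every polynomial expression in orbits of degree $d$
either vanishes or is asymptotic to $q\exp(\mu d^n)$. This is the source of
rigidity, since two such expressions of different growth can balance only at
boundedly many times. Real B\"ottcher coordinates were used for a single
exponent by Scanlon \cite{Sc11}. To compute $q$ and $\mu$ one must recognize
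the linear relations among the escape rates of the orbits. A comparison of
heights shows that each such relation is accounted for by algebraic relations
among the orbits.

Section \ref{facts} collects the facts that we quote and normalizes the
orbits. Section \ref{main} contains the main lemma, which bounds the number of
cosets. The comparison of heights is made in Section \ref{heights}. In Section
\ref{rigidity} we axiomatize the real field with orbits of equal degree, and in
Section \ref{independent} we show that orbits of independent degrees encode all
finite graphs. Both theorems are deduced in Section \ref{proofs}.

Throughout, $\NN=\{0,1,2,\dots\}$ and $f^n$ is the $n$-th iterate of $f$. The
field of real algebraic numbers is denoted by $\Ralg$, the real closure of an
ordered field $E$ by $E^{\rm rc}$, and the absolute logarithmic height by $h$.
We write $m\cdot\lambda=\sum m_i\lambda_i$ and $w^m=\prod w_i^{m_i}$.

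\section{Facts from dynamics, Diophantine geometry and logic}\label{facts}

We begin with B\"ottcher's theorem, for which see \cite[\S9]{Mi}.

\begin{theorem}[B\"ottcher]\label{Bottcher}
Let $g=\gamma z^d+\cdots\in\RR[z]$ with $\gamma>0$ and $d\ge2$, and put
$c=\gamma^{-1/(d-1)}$. There is a unique series
$\psi(w)=cw+c_0+c_1w^{-1}+\cdots$ with $g(\psi(w))=\psi(w^d)$. It converges
for large $|w|$, and its inverse is
\[
\varphi(z)=\frac zc\prod_{j\ge0}
\left(\frac{g^{j+1}(z)}{\gamma\, g^j(z)^d}\right)^{1/d^{j+1}}.
\]
\end{theorem}

The coefficients of $\psi$ are found recursively from the functional equation,
and they lie in the field generated by $c$ and the coefficients of $g$. The
product converges at an explicit rate. So for $g\in\Ralg[z]$ we can evaluate
$\varphi$ to any precision, and we can compute $\rho>1$ such that $\psi$
converges and satisfies $|\psi(w)|\le2c|w|$ on $|w|\ge\rho$.

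We use three standard properties of heights \cite[Chapters 1 and 2]{BG}.
If $g\in\overline{\QQ}[z]$ has degree $d\ge2$, then $h(g^n(x))=O(d^n)$ for
$x\in\overline{\QQ}$. If $Q$ has algebraic coefficients and degree at most $M$
in each variable, then $h(Q(y_1,\dots,y_p))\le M\sum h(y_i)+O_Q(1)$. Finally,
a nonzero element $y$ of a number field $K\subset\RR$ satisfies Liouville's
inequality $\log|y|\ge-[K:\QQ]h(y)$.

From logic we need the back-and-forth test for elementary equivalence, and the
fact that a complete theory with a recursively enumerable set of axioms is
decidable \cite[Chapter 2]{Ma}. We also need the hereditary undecidability of
the theory of finite graphs, see \cite{ELTT}.

\begin{theorem}[Trakhtenbrot, Lavrov]\label{graphs}
In the language of one binary relation, there is no recursive set of sentences
that contains all valid sentences and consists of sentences true in every
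finite graph.
\end{theorem}

A {\it normalized system} of degree $d\ge2$ consists of a map
$G=(g_1,\dots,g_p)$, acting coordinatewise on $\RR^p$, and an orbit
$a(n)=G^n(a(0))$. We require that each $g_i$ be a real polynomial of degree
$d$ with positive leading coefficient, that each $a_i(n)$ be positive and
strictly increasing in $n$, and that
\begin{equation}\label{param}
a_i(n)=\psi_i(\exp(\lambda_id^n)),\qquad \exp(\lambda_i)\ge2\rho_i .
\end{equation}
Here $\psi_i$ and $\rho_i$ are attached to $g_i$ as above. We call
$\lambda=(\lambda_1,\dots,\lambda_p)$ the vector of {\it escape rates}. The
system is {\it algebraic} if $G$ and $a(0)$ are defined over $\Ralg$.

\begin{lemma}\label{normalize}
Let $f_1,\dots,f_k\in\RR[z]$ have pairwise multiplicatively dependent degrees,
all at least two, and let $x_i\in\RR$ have unbounded orbits. There are integers
$n_0\ge0$, $l_i\ge1$ and signs $\epsilon_{i,r}$ such that the sequences
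\[
n\mapsto\epsilon_{i,r}\,f_i^{\,n_0+r+l_in}(x_i)\qquad(1\le i\le k,\ 0\le r<l_i)
\]
are the coordinates of a normalized system. For algebraic data this system is
algebraic and can be computed.
\end{lemma}

\begin{proof}
An unbounded orbit tends to infinity in absolute value. For large $|z|$ the
sign of $f_i(z)$ depends only on that of $z$, so the signs along the orbit
eventually have period one or two. Choose even $l_i$ such that the numbers
$(\deg f_i)^{l_i}$ are all equal. For large $n_0$ and suitable signs, each of
the displayed sequences is positive and increasing. It is an orbit of
$\epsilon_{i,r}f_i^{l_i}(\epsilon_{i,r}z)$, whose leading coefficient is
therefore positive. Enlarging $n_0$ by an even number gives (\ref{param}),
with escape rate the logarithm of the value of $\varphi$ at the initial point.
\end{proof}

\section{The main lemma}\label{main}

Fix a normalized system. For $Q\in\RR[X_1,\dots,X_p]$ of degree at most
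$\delta$ in each variable, write
\[
Q(\psi_1(w_1),\dots,\psi_p(w_p))=\sum_{m\in\ZZ^p,\ m_i\le\delta}b_mw^m .
\]
By Cauchy's estimates and (\ref{param}), the sum
$B_Q=\sum|b_m|\exp(m\cdot\lambda)$ is finite, and for algebraic data an upper
bound for it can be computed. As all $\lambda_i$ are positive, only finitely
many of these $m$ have $m\cdot\lambda$ above a given bound. Collecting terms,
we have for every $n\in\NN$
\begin{equation}\label{expansion}
Q(a(n))=\sum_\mu q_\mu\exp(\mu d^n),\qquad q_\mu=\sum_{m\cdot\lambda=\mu}b_m .
\end{equation}
For every real $\nu$ the tail satisfies
\begin{equation}\label{tail}
\sum_{\mu\le\nu}|q_\mu|\exp(\mu d^n)\le B_Q\exp(\nu(d^n-1)).
\end{equation}
Taking the largest $\mu$ with $q_\mu\ne0$, if there is one, we obtain

\begin{lemma}\label{asymptotic}
Either $Q(a(n))=0$ for all $n\in\NN$, or $Q(a(n))\sim q_\mu\exp(\mu d^n)$ for
some $\mu$ with $q_\mu\neq0$. If the system is algebraic and $Q\in\Ralg[X]$,
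then $q_\mu\in\Ralg$.
\end{lemma}

In the first case we call $Q$ a {\it relation}. In the second we call $\mu$
the {\it exponent} of $Q$, or of the sequence $Q(a(n))$. If two sequences have
the same exponent, a linear combination of them is zero or has smaller
exponent. Hence every finite-dimensional space of such sequences has a basis
with distinct exponents. For an algebraic system the same holds over $\Ralg$.

A {\it cell} is a standard coset whose vectors $v_1,\dots,v_r$ have entries
in $\{0,1\}$.

\begin{mainlemma}\label{mainlemma}
For all $k\ge0$ and $\delta\ge1$ there is $C(k,\delta)$ with the following
property. If $Q$ is a real polynomial on $(\RR^p)^k$ of degree at most
$\delta$, then
\[
Z(Q)=\{(n_1,\dots,n_k)\in\NN^k:\ Q(a(n_1),\dots,a(n_k))=0\}
\]
is a union of at most $C(k,\delta)$ cells.
\end{mainlemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. The induction hypothesis
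applies to two kinds of slices of $Z(Q)$.

(i) On a slice $n_i=b$ we substitute the constant vector $a(b)$. The degree
does not increase, so the slice is a union of at most $C(k-1,\delta)$ cells,
whatever the value of $b$.

(ii) On a slice $n_i=n_j+b$, with $i\ne j$ and $b\ge0$, we substitute
$a(n_i)=G^b(a(n_j))$. The slice is a union of at most $C(k-1,\delta d^b)$
cells.

It suffices to show that either $Z(Q)=\NN^k$, or $Z(Q)$ is covered by boundedly
many slices, with $b$ bounded in those of the second kind.

Consider the space of sequences $R(a(n))$ with $\deg R\le\delta$. Choose a
basis $s_1,\dots,s_t$ with distinct exponents $\mu_1,\dots,\mu_t$, and note
that $t\ge2$. Let $\gamma$ and $\Gamma$ be the least and the greatest distance
between two of these exponents. There are $B$ and $c$ such that
\[
\big|\log|s_j(n)|-\mu_jd^n\big|\le B\qquad(n\ge c,\ 1\le j\le t).
\]
Enlarge the integer $c$ so that
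\begin{equation}\label{choice}
k\Gamma d^{-c}\le\gamma/4,\qquad 2kB+k\log t\le\gamma d^c/4 .
\end{equation}
None of these choices depends on $Q$. We can write
\begin{equation}\label{tensor}
Q(a(n_1),\dots,a(n_k))=\sum_{J=(j_1,\dots,j_k)}e_J\,
s_{j_1}(n_1)\cdots s_{j_k}(n_k)
\end{equation}
with real $e_J$. If all $e_J$ vanish then $Z(Q)=\NN^k$, so assume that some
$e_J\ne0$.

The tuples with some $n_i<c$, or with $|n_i-n_j|<c$ for some $i\ne j$, lie on
boundedly many slices of the required kinds. Take any other tuple in $Z(Q)$.
The sum (\ref{tensor}) vanishes and has a nonzero term. So it has two nonzero
terms, indexed by $J\ne J'$, whose absolute values differ by a factor of at
most $t^k$. This gives
\[
\Big|\log|e_J/e_{J'}|+\sum_{i=1}^k(\mu_{j_i}-\mu_{j'_i})d^{n_i}\Big|
\le2kB+k\log t .
\]
Among the $i$ with $j_i\ne j'_i$ take the one for which $n_i$ is largest. The
other such indices $i'$ have $n_{i'}\le n_i-c$, and (\ref{choice}) yields
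\[
\frac{\gamma}{2}\,d^{n_i}\le\big|\log|e_J/e_{J'}|\big|\le2\Gamma d^{n_i}.
\]
For given $Q$, $J$ and $J'$ this leaves at most $1+\log_d(4\Gamma/\gamma)$
values of $n_i$. Hence the remaining tuples lie on at most
$kt^{2k}(1+\log_d(4\Gamma/\gamma))$ slices of the first kind.
\end{proof}

\section{A result on heights}\label{heights}

In this section and the next the normalized system is algebraic. The following
proposition is a real case of the link between multiplicative relations among
B\"ottcher values and invariant subvarieties found by Nguyen \cite{Ng} and Xie
\cite{Xie24}. We include a proof by Mahler's method of the form that we need.

\begin{proposition}\label{rank}
Let $I\subset\{1,\dots,p\}$. There is a nonzero relation in
$\Ralg[X_i:i\in I]$ if and only if the numbers $\lambda_i$, $i\in I$, are
linearly dependent over $\QQ$. Every nonzero relation contains two distinct
monomials $X^m$, $X^{m'}$ with $(m-m')\cdot\lambda=0$.
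\end{proposition}

\begin{proof}
The monomial $X^m$ has exponent $m\cdot\lambda$. If the monomials of a nonzero
polynomial have distinct exponents, then one of them dominates and the
polynomial is not a relation. This proves the last assertion and the
``only if'' part.

Suppose that the $\lambda_i$, $i\in I$, generate a group of rank $r<|I|$. Let
$K\subset\RR$ be a number field containing the coordinates of $a(0)$ and the
coefficients of all $g_i$ and $\psi_i$. By the properties of heights there is
$T>0$ such that, for every $M$ and every $Q\in K[X_i:i\in I]$ of degree at most
$M$ in each variable,
\begin{equation}\label{Liouville}
Q(a(n))=0\quad\text{or}\quad\log|Q(a(n))|\ge-TMd^n-O_Q(1).
\end{equation}
A vector $m\in\ZZ^I$ with all $m_i\le M$ and $m\cdot\lambda>-2TM$ has entries
of size $O(M)$. For these vectors $m\cdot\lambda$ therefore takes $O(M^r)$
values. Each coefficient $q_\mu$ in (\ref{expansion}) is a $K$-linear form in
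the $(M+1)^{|I|}$ coefficients of $Q$. So for large $M$ there is a nonzero $Q$
with $q_\mu=0$ for all $\mu>-2TM$. By (\ref{tail}) we have
$Q(a(n))=O_Q(\exp(-2TMd^n))$. Now (\ref{Liouville}) forces $Q(a(n))=0$ for
large $n$, and $Q$ is a relation by Lemma \ref{asymptotic}.
\end{proof}

The proposition does not bound the size of a linear relation among the escape
rates, but it lets us test any given one.

\begin{lemma}\label{tests}
One can decide whether a given $Q\in\Ralg[X]$ is a relation, and whether a
given $v\in\ZZ^p$ satisfies $v\cdot\lambda=0$.
\end{lemma}

\begin{proof}
By Hilbert's basis theorem there is $j$ such that $Q\circ G^{j+1}$ belongs to
the ideal generated by $Q,Q\circ G,\dots,Q\circ G^j$. Such a $j$ is found by
testing ideal membership. By induction on $n$, the polynomial $Q$ is a relation
if and only if $Q(a(n))=0$ for $0\le n\le j$.

The $\lambda_i$ can be computed to any precision, so the set of $v$ with
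$v\cdot\lambda\ne0$ is recursively enumerable. It remains to enumerate its
complement. Call $v$ {\it certified} if there is a nonzero relation
$Q\in\Ralg[X]$ such that, for any two distinct monomials $X^m$, $X^{m'}$ of $Q$,
\[
m-m'\in\QQ v\qquad\text{or}\qquad(m-m')\cdot\lambda\ne0 .
\]
The certified vectors are recursively enumerable, and they are orthogonal to
$\lambda$ by the last assertion of Proposition \ref{rank}.

Let $v$ be a nonzero integer vector orthogonal to $\lambda$ whose support $I$
is minimal. Every integer vector supported in $I$ and orthogonal to $\lambda$
lies in $\QQ v$. Proposition \ref{rank} gives a nonzero relation in the
variables $X_i$, $i\in I$, and this relation certifies $v$. The vectors of
minimal support span the space of all rational vectors orthogonal to $\lambda$.
So an integer vector is orthogonal to $\lambda$ exactly when it is a rational
combination of certified vectors, which is a recursively enumerable condition.
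\end{proof}

\begin{corollary}\label{signs}
Given $Q\in\Ralg[X]$, one can compute $\sigma(Q)\in\{-1,0,1\}$ and $n_Q\in\NN$
such that $Q(a(n))$ has sign $\sigma(Q)$ for all $n\ge n_Q$.
\end{corollary}

\begin{proof}
If $Q$ is a relation, take $\sigma(Q)=0$ and $n_Q=0$. Otherwise Lemma
\ref{tests} lets us list the numbers $m\cdot\lambda$ with $m_i\le\delta$ in
decreasing order, and compute each $q_\mu\in\Ralg$ exactly. We reach a first
$\mu$ with $q_\mu\neq0$, and $\sigma(Q)$ is the sign of $q_\mu$. Applying
(\ref{tail}) to the next number $\nu$ in the list gives $n_Q$.
\end{proof}

\section{Rigidity of orbits of equal degree}\label{rigidity}

Let $P=\{a(n):n\in\NN\}\subset\RR^p$. We shall see that the signs $\sigma(Q)$
determine the whole theory of $(\RR,+,\cdot,<,P)$. The use of a floor function
and of comparability classes follows van den Dries \cite{vdD} and Miller--Tyne
\cite{MT}. The additional point is that an element of $P$ may now have several
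algebraically independent coordinates. This is handled by Lemma \ref{cut}.

Let $\mathcal T$ be the following theory, in the language of ordered rings with
a $p$-ary predicate $P$. Elements of $\Ralg$ are definable in real closed
fields, so they may be used in the axioms.
\begin{enumerate}
\item[(T1)] The field is real closed.
\item[(T2)] Distinct points of $P$ have distinct first coordinates. When $P$ is
ordered by the first coordinate, $a(0)$ is its least element, $G(u)$ is the
immediate successor in $P$ of each $u\in P$, and each $u\in P$ other than
$a(0)$ has an immediate predecessor, denoted by $G^{-1}(u)$.
\item[(T3)] For every $y\ge a_1(0)$ there is a greatest $u\in P$ with
$u_1\le y$. It is denoted by $\lfloor y\rfloor$.
\item[(T4)] For each $Q\in\Ralg[X]$: if $u\in P$ and $u_1\ge a_1(n_Q)$, then
$Q(u)$ has sign $\sigma(Q)$.
\end{enumerate}
These axioms hold in $(\RR,+,\cdot,<,P)$, and by Corollary \ref{signs} they are
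recursively enumerable.

Work in a model of $\mathcal T$, and put $\lfloor y\rfloor=a(0)$ for
$y<a_1(0)$. An element is {\it infinite} if it exceeds every integer. Two
infinite elements are {\it comparable}, written $y\asymp z$, if $y\le z^C$ and
$z\le y^C$ for some $C\in\NN$. The axioms have the following consequences.
\begin{enumerate}
\item[(a)] If $y$ is not infinite then $\lfloor y\rfloor=a(n)$ for some
$n\in\NN$. If $y$ is infinite and $u=\lfloor y\rfloor$, then
$u_1\le y<g_1(u_1)$, so $y\asymp u_1$.
\item[(b)] If $u,v\in P$ have infinite first coordinates, then $u_1\asymp v_1$
if and only if $v=G^j(u)$ for some $j\in\ZZ$. Indeed $g_1^j(u_1)$ exceeds any
given power of $u_1$ for large $j$.
\item[(c)] Let $u\in P$ with $u_1$ infinite, and let $Q,R\in\Ralg[X]$ have
exponents $\mu,\nu$. If $\mu>\nu$ then $|Q(u)/R(u)|\asymp u_1$. If $\mu=\nu$
then $|Q(u)/R(u)|$ lies between two positive rationals. Indeed the
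corresponding polynomial inequalities hold at $a(n)$ for large $n$, and (T4)
transfers them to $u$.
\end{enumerate}
Call a real closed subfield $E$ {\it closed} if $\lfloor y\rfloor\in E^p$ for
all $y\in E$. The coordinates of $G^j(u)$, $j\in\ZZ$, are algebraic over those
of $u$, so $P\cap E^p$ is stable under successors and predecessors.

\begin{lemma}\label{cut}
Let $E$ be closed and let $u\in P\setminus E^p$.
\begin{enumerate}
\item[(i)] The element $u_1$ is infinite and is comparable to no element of
$E$.
\item[(ii)] For $Q\in E[X]$, the sign of $Q(u)$ depends only on $Q$, on the
ordered field $E$ and on the cut $\{e\in E:e<u_1\}$.
\item[(iii)] The field $F=E(u)^{\rm rc}$ is closed, and
$P\cap F^p=(P\cap E^p)\cup\{G^j(u):j\in\ZZ\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
All $a(n)$ lie in $E^p$, so $u_1$ is infinite. If $e\asymp u_1$ with $e\in E$,
then $u=G^j(\lfloor e\rfloor)\in E^p$ by (a) and (b). This proves (i).

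Modulo $E$-linear combinations of relations in $\Ralg[X]$, which vanish at $u$,
we can write $Q=\sum_ie_iQ_i$. Here the $e_i\in E$ are nonzero and the
$Q_i\in\Ralg[X]$ have distinct exponents $\mu_i$. This expression is chosen
independently of $u$. If the sum is empty then $Q(u)=0$. Otherwise consider two
indices with $\mu_i>\mu_j$, and put
\[
e=|e_j/e_i|,\qquad y=|Q_i(u)/Q_j(u)|\asymp u_1 .
\]
If $e<u_1$, then (i) gives $e^C<u_1$ for every $C$, so $y/e$ is infinite. If
$e>u_1$, then $e>u_1^C$ for every $C$, so $e/y$ is infinite. Therefore one term
$e_iQ_i(u)$ is infinitely larger in absolute value than all others, and the cut
determines which one. Its sign is $\sigma(Q_i)$ times the sign of $e_i$. This
proves (ii).

The same argument shows that every nonzero element of $E(u)$ has the order of
magnitude of some $eQ(u)/R(u)$, with $e\in E$ and $Q,R\in\Ralg[X]$. The value
group of a real closure, for the natural valuation, is the divisible hull of
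the value group of the field. So (c) and (i) show that every infinite $y\in F$
is comparable either to $u_1$ or to an element of $E$. By (a) and (b),
$\lfloor y\rfloor$ is then some $G^j(u)$ or lies in $E^p$. Since
$v=\lfloor v_1\rfloor$ for $v\in P$, we obtain (iii).
\end{proof}

\begin{proposition}\label{complete}
The theory $\mathcal T$ is complete. Hence $(\RR,+,\cdot,<,P)$ is decidable.
\end{proposition}

\begin{proof}
Let $M$ and $M'$ be $\aleph_1$-saturated models. Consider the isomorphisms
$\iota:E\to E'$ between countable closed subfields of $M$ and $M'$ that
preserve $P$ in both directions. By (a), the identity of $\Ralg$ is one of
them. By symmetry it suffices to extend a given $\iota$ to a given $y\in M$.

{\it Step 1: adjoining a point $u\in P\setminus E^p$.} If $e,e^*\in E$ and
$e<u_1<e^*$, then $v=G(\lfloor e\rfloor)$ lies in $P\cap E^p$ and satisfies
$e<v_1<u_1<e^*$. By saturation there is therefore a point $u'$ of $P$ in $M'$
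such that $u'_1$ realizes the image of the cut of $u_1$. (If $u_1>E$, omit
$e^*$.) In particular $u'_1\notin E'$. By Lemma \ref{cut}(ii), $\iota$ extends
uniquely to an isomorphism
\[
E(u)^{\rm rc}\to E'(u')^{\rm rc},\qquad u\mapsto u' .
\]
It sends $G^j(u)$ to $G^j(u')$ for $j\ge0$. For $j<0$, the first coordinates of
$G^j(u)$ and $G^j(u')$ realize the same cuts as $u_1$ and $u_1'$, by (b) and
Lemma \ref{cut}(i). So there is an extension of $\iota$, between the same two
fields, that sends $G^j(u)$ to $G^j(u')$. It sends $u$ to $u'$, and is thus the
extension already constructed. By Lemma \ref{cut}(iii) both fields are closed
and $P$ is preserved.

{\it Step 2: adjoining $y$.} Put $E_0=E$. By countably many applications of
Step 1, extend $\iota$ from $E_j$ to a countable closed field $E_{j+1}$
containing the coordinates of $\lfloor z\rfloor$ for all
$z\in E_j(y)^{\rm rc}$. Replace $E$ by $\bigcup E_j$, and $E'$ by its image.
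Now $\lfloor z\rfloor\in E^p$ for all $z\in E(y)^{\rm rc}$.

If $y\in E$ we are done. Otherwise choose $y'\in M'$ realizing the image of the
cut of $y$, and extend $\iota$ to an isomorphism
$E(y)^{\rm rc}\to E'(y')^{\rm rc}$. For $z\ge a_1(0)$ in the first field and
$v=\lfloor z\rfloor$, the inequalities $v_1\le z<g_1(v_1)$ are preserved.
Hence $\lfloor\iota z\rfloor=\iota v$. So both fields are closed, neither
contains a new point of $P$, and $P$ is preserved.
\end{proof}

\section{Orbits of independent degrees}\label{independent}

In this section $d,e\ge2$ are multiplicatively independent integers. By
Kronecker's theorem the numbers $d^n/e^m$, with $m$ and $n$ beyond any given
bound, are dense in $(0,\infty)$. Hieronymi and Schulz \cite{HS} proved that
Presburger arithmetic with the powers of $d$ and of $e$ is undecidable, by
reading information from the size of the differences $e^m-d^n$. We apply their
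idea to the logarithms of two orbits.

Fix $q\ge1$. For $y>0$ and $0\le j\le q$, say that {\it $y$ writes $j$ at time
$m$} if
\begin{equation}\label{writes}
d^j<ye^m-d^n<d^{j+1}\qquad\text{for some }n\in\ZZ .
\end{equation}

\begin{lemma}\label{words}
Let $w$ be a finite word in the letters $0,\dots,q$. For every large $M_0$
there are $M_1$ and a nonempty open interval $I\subset(1,2)$ with the following
property. During the times $M_0\le m\le M_1$, each $y\in I$ writes at most one
letter at a time, and the letters written spell $w$.
\end{lemma}

\begin{proof}
Put $L=d^{q+1}$. A {\it window of time $m$} is an interval
\[
\big[(d^n+1)e^{-m},\ (d^n+L)e^{-m}\big],\qquad n\in\ZZ,\ m\ge M_0,
\]
that meets $(1,2)$. Its length is less than $Le^{-m}$. For each letter $j$ it
contains an open subinterval of length at least $e^{-m}$ on which
(\ref{writes}) holds with this $n$. A point of $(1,2)$ that lies in no window
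of time $m$ writes nothing at that time.

Choose an integer $b$ with $e^b\ge6L$. Suppose that two distinct windows, with
parameters $(m,n)$ and $(m',n')$, meet and that $0\le m'-m\le b$. Then
\[
d^{n'-n}/e^{m'-m}=1+O(Le^{-M_0}).
\]
By multiplicative independence the left side stays at a distance from $1$
bounded below in terms of $d$, $e$ and $b$. So for large $M_0$, {\it distinct
windows that meet have times differing by more than $b$}. We also assume
$6Le^{-M_0}<1$.

We construct, letter by letter, a time $m$ and an open interval $I$ such that
\begin{enumerate}
\item[(i)] up to time $m$ every $y\in I$ writes the required prefix of $w$, at
most one letter at a time;
\item[(ii)] every window of time $m'>m$ that meets $I$ has $6Le^{-m'}<|I|$.
\end{enumerate}
For the empty prefix take $m=M_0-1$ and $I=(1,2)$.

Given $m$ and $I$, Kronecker's theorem provides a window of time greater than
$m$ that meets the middle third of $I$. If it meets a window of an earlier time
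that is still greater than $m$, pass to that window, and repeat. The times
decrease strictly, so the process stops. By (ii) and induction along the
process, the windows visited have total length less than $|I|/3$ and all lie in
$I$. The last one, of time $m'$ say, meets no other window with time in
$(m,m']$.

Replace $m$ by $m'$, and $I$ by the subinterval of this window belonging to the
next letter of $w$. Then (i) holds. A window of time $m''>m'$ that meets the
new interval has $m''>m'+b$, so $6Le^{-m''}<e^{-m'}\le|I|$. Thus (ii) holds as
well.
\end{proof}

\begin{proposition}\label{undecidable}
Let $A_n$ and $B_m$ be strictly increasing sequences of positive reals with
\[
\log A_n=\alpha d^n+O(1),\qquad\log B_m=\beta e^m+O(1),\qquad\alpha,\beta>0 .
\]
Then $(\RR,+,\cdot,\{A_n\},\{B_m\})$ is undecidable.
\end{proposition}

\begin{proof}
Say that $B_m$ {\it points to} $A_j$ if $A_nA_j<B_m<A_nA_{j+1}$ for some $n$.
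This relation is definable, since the order and the successor function of
$\{A_n\}$ are definable.

Let a graph on $\{1,\dots,q\}$ be given. Let $w$ be the concatenation of the
words $0\,i\,j$ over all ordered pairs $(i,j)$ of adjacent vertices, followed
by a final $0$. Take $M_0$, $M_1$ and $I$ from Lemma \ref{words}, with
$e^{M_0}>d^{q+1}+2$, and take an irrational $y\in I$. Let $m_0,n_0\to\infty$ in
such a way that $\beta e^{m_0}/(\alpha d^{n_0})\to y$. For $M_0\le m\le M_1$
and $0\le j\le q$ consider the inequalities
\[
A_{n_0+n}A_{n_0+j}<B_{m_0+m}<A_{n_0+n}A_{n_0+j+1}\qquad(n\ge-n_0).
\]
After taking logarithms and dividing by $\alpha d^{n_0}$, they become the
inequalities in (\ref{writes}), with errors that tend to zero uniformly in $n$.
Only finitely many $n$, all positive, come within distance $1$ of satisfying
those inequalities. Equality never occurs in them, because $y$ is irrational.
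So for suitable $m_0$ and $n_0$, and all $m$ and $j$ in the stated ranges,
$B_{m_0+m}$ points to $A_{n_0+j}$ if and only if $y$ writes $j$ at time $m$.

We can now define the graph from the four parameters $A_{n_0}$, $A_{n_0+q}$,
$B_{m_0+M_0}$ and $B_{m_0+M_1}$. Its vertices are the terms of $\{A_n\}$ in
$(A_{n_0},A_{n_0+q}]$. Call a term of $\{B_m\}$ in
$[B_{m_0+M_0},B_{m_0+M_1}]$ {\it active} if it points to $A_{n_0}$ or to a
vertex. Two vertices $A,A'$ are adjacent exactly when three consecutive active
terms point to $A_{n_0}$, $A$ and $A'$ respectively. These formulas do not
depend on the graph.

Consider the set of sentences that hold in every nonempty structure defined by
these formulas, as the parameters vary. It contains all valid sentences, and
its members hold in every finite graph. If the theory in question were
decidable, this set would be recursive, contrary to Theorem \ref{graphs}.
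\end{proof}

\section{Proof of Theorems \ref{ML} and \ref{dichotomy}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{ML}]
Apply Lemma \ref{normalize} to the unbounded orbits. If there are none, take
any algebraic normalized system. For each $i$ we can partition $\NN$ into
finitely many singletons and progressions $\{r+lm:m\in\NN\}$. We do so in such
a way that on each progression $f_i^{r+lm}(x_i)$ is constant or is, up to a
fixed sign, a fixed coordinate of $a(m)$. These partitions do not depend on
$V$, so it is enough to treat one product of pieces.

The set $V\cap\RR^k$ is the zero set of one real polynomial of degree at most
$2\delta$, namely the sum of the squares of the real and imaginary parts of the
equations of $V$. Suppose that $k'$ of the chosen pieces are progressions, with
parameters $m_1,\dots,m_{k'}$. On this product the condition defining $Z(V)$
takes the form
\[
Q(a(m_1),\dots,a(m_{k'}))=0,\qquad\deg Q\le2\delta .
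\]
By Main Lemma \ref{mainlemma} the solutions form a union of at most
$C(k',2\delta)$ cells. The substitutions $n=r+lm$ turn cells into standard
cosets. This proves the first assertion.

For algebraic data the partitions can be computed, by following each orbit
until it repeats or passes an escape radius. Under $m\mapsto a(m)$ a given cell
corresponds to an explicitly definable subset of $P^{k'}$. Indeed each entry of
a tuple in this subset is either a fixed $a(b)$, or is $G^b(u)$ for a fixed
$b$, where one variable $u\in P$ is shared by the entries in the support of
each $v_j$. So the assertion that $Z(Q)$ equals a given finite union of cells
is a sentence about $(\RR,+,\cdot,<,P)$, and Proposition \ref{complete} decides
it. We test all finite unions of cells in turn. By the first assertion the
search terminates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dichotomy}]
Suppose that the degrees are pairwise multiplicatively dependent. By Lemma
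\ref{normalize}, each $\calO_{f_i}(x_i)$ is the union of a finite subset of
$\Ralg$ and of finitely many coordinate projections of $P$ or their negatives.
So it is definable without parameters in $(\RR,+,\cdot,<,P)$, which is
decidable by Proposition \ref{complete}.

Suppose instead that $d=\deg f_1$ and $e=\deg f_2$ are multiplicatively
independent. For large $|z|$ we have $\log|f_1(z)|=d\log|z|+O(1)$. Hence, for
large $n_0$, the sequence $A_n=|f_1^{n_0+n}(x_1)|$ is strictly increasing and
satisfies $\log A_n=\alpha d^n+O(1)$ with $\alpha>0$. In the same way $f_2$
gives a sequence $B_m$. Both are definable from the orbits, and Proposition
\ref{undecidable} applies.
\end{proof}

Theorem \ref{ML} does not answer the question of Ghioca, Tucker and Zieve for
all polynomials. Our argument does not cover non-real orbits, bounded infinite
orbits, or equations between orbits of independent degrees. The assumption that
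the degrees are at least two cannot be dropped. For $f_1(z)=2z$, $f_2(z)=z^2$,
$x_1=1$ and $x_2=2$, the return set of the diagonal is $\{(2^m,m):m\in\NN\}$.

\end{document}
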